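\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Fpb}{\overline{\mathbf{F}}_p}
\newcommand{\tame}{\mathrm{tame}}
\newcommand{\Comm}{\operatorname{Comm}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fX}{\mathfrak{X}}

\begin{document}
\title[Multiloop groups and commuting tuples]{Tate classes, commuting tuples and the cohomology of multiloop groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20G10, 22E67; Secondary 19D55, 20E42, 55R40}

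\begin{abstract}
We compute the tame cohomology of the $n$-fold loop group of a split reductive group $G$, for all $n$ and in all degrees. Over $\Fpb$, with finite coefficients prime to $p$, it is the equivariant cohomology of the space of commuting $n$-tuples lying in a torus of the compact form of $G$. It is a direct summand of the ordinary group cohomology. For $\GL_N$ and primes $\ell>N$ it is generated by multiplicative versions of the Tate--Beilinson cocycle. As an application we determine the second homotopy group of spaces of commuting tuples.
\end{abstract}
\maketitle

Beilinson's residue \cite{Be} equips a multiloop Lie algebra $\mathfrak{g}[t_1^{\pm1},\ldots,t_n^{\pm1}]$ with a distinguished $(n+1)$-cocycle, which for $n=1$ is Tate's central extension. Braunling \cite{Br} computed this cocycle and raised the problem of its nonlinear counterpart for \textit{multiloop groups}, that is, for $G(R_n)$ and $G(L_n)$, where
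\[
R_n:=k[t_1^{\pm1},\ldots,t_n^{\pm1}]\ \subseteq\ L_n:=k((t_1))\cdots((t_n)).
\]
Such classes have since been constructed, see \cite{FZ} for $n=2$ and \cite{BGW} in general. They come from infinite matrix groups and $K$-theory, so they only see stable phenomena. Behind them lies a larger question: \textit{what is the whole cohomology of a multiloop group, and how much of it do Tate's classes explain?}

One first has to decide which cochains to admit. The homology of a congruence subgroup, viewed as a discrete group, is not known even for $n=1$. This is the rigidity problem underlying the Friedlander--Milnor conjecture \cite[Ch.~5]{Kn}. For a local field the usual remedy is to work with continuous cochains. We use an algebraic version which makes sense for all $n$. Call an element of $G(L_n)$ \textit{topologically unipotent} if its eigenvalues are $\equiv1$ for the rank $n$ valuation of $L_n$. The \textit{tame cohomology} $H^*_\tame$ is the cohomology of $G(L_n)$ relative to the subgroups consisting of such elements (Def.~\ref{def_tame}).

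Throughout, $G$ is a split connected reductive group over $\Z$, with maximal torus $T$, Weyl group $W$ and compact form $G_c$. Write $\Comm_n(G_c)\subseteq G_c^n$ for the space of $n$-tuples which lie in a common maximal torus. This is the component of the trivial homomorphism in $\operatorname{Hom}(\Z^n,G_c)$, see \cite{Ba}. The group $G_c$ acts on it by conjugation.

\begin{theorem}\label{thm_main}
Let $k=\Fpb$ and let $m$ be prime to $p$. For every $n\geq0$ there is an isomorphism of graded rings
\[
H^*_\tame(G(L_n),\Z/m)\ \cong\ H^*_{G_c}(\Comm_n(G_c),\Z/m).
\]
For every ring $R_n\subseteq R\subseteq L_n$, this ring is a retract of the ordinary cohomology ring $H^*(G(R),\Z/m)$ of the discrete group $G(R)$.
\end{theorem}

There is no restriction on the degree, the rank or the type, and $m$ may contain bad primes. For $n=1$ the right-hand side is the cohomology of the classifying space of the topological loop group. One might therefore have expected the classifying space of $\operatorname{Map}((S^1)^n,G_c)$ in general, which parametrizes \textit{all} connections on the trivial bundle over the $n$-torus. The theorem says that a multiloop group sees only the \textit{flat} ones. The proof is in \S\ref{sec_building} and \S\ref{sec_compact}. Its main step, Thm.~\ref{thm_model}, holds over an arbitrary field $k$.

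Away from the order of $W$ the answer is explicit, and it also covers the higher local fields $\F_q((t_1))\cdots((t_n))$.

\begin{theorem}\label{thm_ring}
Let $k$ be algebraic over $\F_p$, and let $X^*$ be the character lattice of $T$.
\begin{enumerate}
\item We have $H^*_\tame(G(L_n),\Q)\cong\bigwedge^*(X^*\otimes\Q^n)^W$.
\item Let $\ell\nmid p\cdot|W|$ be a prime such that $k$ contains the $\ell$-th roots of unity. Then restriction to the diagonal monomial matrices is an isomorphism
\[
H^*_\tame(G(L_n),\F_\ell)\ \cong\ H^*(T(R_n),\F_\ell)^W.
\]
For $k=\Fpb$ this is $\big(\bigwedge^*(X^*\otimes\F_\ell^n)\otimes\operatorname{Sym}^*(X^*\otimes\F_\ell)\big)^W$, with exterior generators in degree $1$ and polynomial generators in degree $2$.
\item For $k=\Fpb$, $G=\GL_N$ and $\ell>N$, $\ell\neq p$, this ring is generated by the Tate classes $\tau_{I,a}$ of eq.~\ref{eq_tate}.
\end{enumerate}
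\end{theorem}

This is proven in \S\ref{sec_tate}, where we also compare the $\tau_{I,a}$ with the formula of \cite{Br}. Next, nothing is lost by passing to tame cohomology in the two classical situations where the ordinary cohomology can be computed.

\begin{theorem}\label{thm_ordinary}
Let $k=\Fpb$ and let $\ell\neq p$ be a prime. The map $H^j_\tame(G(L_n),\F_\ell)\to H^j(G(L_n),\F_\ell)$ is bijective in the following cases:
\begin{enumerate}
\item $G=\GL_N$ and $j\leq N$;
\item $G$ is simple, simply connected and not of symplectic type, and $j\leq2$.
\end{enumerate}
In the second case, suppose that $n=2$ and $\ell\nmid|W|$, and let $r$ be the rank of $G$. Then $H^2(G(L_2),\F_\ell)$ is spanned by a single class $\omega$, and
\[
\omega^r\neq0,\qquad\omega^{r+1}=0
\]
in the ordinary cohomology of the discrete group $G(L_2)$.
\end{theorem}

By contrast, the rational degree two class of the topological double loop group generates a polynomial ring \cite{AB}. Theorem~\ref{thm_main} can also be read from right to left, and it then turns results of $K$-theory into results about compact groups. Here is an example.

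\begin{theorem}\label{thm_pi2}
If $G$ is simple, simply connected and not of symplectic type, then $\pi_2(\Comm_n(G_c))\cong\Z^{\binom{n}{2}}$ for all $n$.
\end{theorem}

Adem, G\'omez and Gritschacher \cite{AGG} computed this group for $n=2$, and for all $n$ in the unitary and symplectic cases. Our argument is uniform and includes the exceptional groups. Both theorems are proven in \S\ref{sec_ordinary}.\medskip

Why should commuting tuples appear?\medskip

Take $G=\GL_N$. A commuting $n$-tuple of unitary matrices is a decomposition of $\C^N$ into summands labelled by points of $(\R/\Z)^n$. Such labelled decompositions make sense over any field. A grading $k^N=\bigoplus_aU_a$ by $(\R/\Z)^n$ unrolls to a free $R_n$-module $\bigoplus_{a\in\R^n}U_{a\bmod\Z^n}$ of rank $N$. Hence the space of gradings maps to $B\GL_N(R_n)$. We show that this map is an isomorphism on tame homology by removing one variable at a time, with the help of a Bruhat--Tits building.

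\subsection{Earlier work}
The case $n=0$ of Thm.~\ref{thm_main} is the theorem of Friedlander and Mislin \cite{FM}, which we use. For $n=1$, decomposing a loop group along its building is classical, and so is the resulting comparison of discrete and topological loop groups, see \cite{Mi}, \cite[Ch.~4]{Kn}, \cite{Fo}. Labelled decompositions go back to Segal \cite{Se}. Li and Nadler \cite{LN} glue moduli of bundles on an elliptic curve from pseudo-Levi subgroups over an alcove, and this is the pattern which we iterate. Gille and Pianzola \cite{GP} relate isomorphism classes of loop torsors over $R_n$ to commuting tuples. For $\GL_N$ in the stable range the cohomology is known from Suslin's work \cite{Su1}, \cite{Su2}, and \cite{GKRW} gives information just beyond that range. For recent developments on the Lie algebra side see \cite{FHK}, \cite{GW}. I am not aware of an earlier computation in all degrees for any $n\geq2$ and non-abelian $G$.

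\subsection{What is not here}
I do not prove that tame and ordinary cohomology agree in general. This would follow from a rigidity statement, see Remark~\ref{rem_rigidity}. For $k=\C$, Thm.~\ref{thm_model} applies, but the comparison with $G_c$ needs the Friedlander--Milnor conjecture. Twisted multiloop groups, which should account for the remaining components of $\operatorname{Hom}(\Z^n,G_c)$, are not treated. Neither are higher local fields of mixed characteristic.

\section{Basic framework}\label{sec_framework}

Let $k$ be any field. Put $\mathfrak{m}_0:=0$, and let $\mathfrak{m}_n\subset L_n$ consist of the series in $L_{n-1}[[t_n]]$ whose constant term lies in $\mathfrak{m}_{n-1}$. This is the maximal ideal of the rank $n$ valuation ring of $L_n$. Fix a closed embedding $\rho:G\hookrightarrow\GL_d$ over $\Z$.

An element $g\in G(L_n)$ is \emph{topologically unipotent} if the characteristic polynomial of $\rho(g)$ lies in $(X-1)^d+\mathfrak{m}_n[X]$. This does not depend on $\rho$, since the eigenvalues in any other representation are Laurent monomials in those of $\rho(g)$. A subgroup is topologically unipotent if all its elements are. For $n=0$ this is ordinary unipotence.

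Let $\Gamma\subseteq G(L_n)$ be a subgroup. Call a $\Gamma$-CW complex $E$ \emph{universal} if its isotropy groups are topologically unipotent, and $E^U$ is contractible for every topologically unipotent $U\subseteq\Gamma$. Such a complex is unique up to $\Gamma$-homotopy equivalence. One model is the simplicial set $[j]\mapsto\Xi^{j+1}$, where $\Xi:=\coprod_U\Gamma/U$.

\begin{definition}\label{def_tame}
The \emph{tame (co)homology} of $\Gamma$ is the (co)homology of $E/\Gamma$. More generally, for a $\Gamma$-CW complex $Z$ and a coefficient ring $\Lambda$ we put
\[
h^\Gamma_*(Z):=H_*((Z\times E)/\Gamma,\Lambda),\qquad\text{so that}\qquad H_*^\tame(\Gamma,\Lambda)=h_*^\Gamma(\mathrm{pt}).
\]
\end{definition}

Thus a tame $j$-cochain is a $\Gamma$-invariant function on $\Xi^{j+1}$. Write $Z_{h\Gamma}$ for the Borel construction. The canonical map $E\Gamma\to E$ induces $H_*(Z_{h\Gamma},\Lambda)\to h^\Gamma_*(Z)$, and in particular $H_*(\Gamma,\Lambda)\to H_*^\tame(\Gamma,\Lambda)$.

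\begin{lemma}\label{lem_formal}
\begin{enumerate}
\item If $P\subseteq\Gamma$ is a subgroup, then $h^\Gamma_*(\Gamma\times_PZ)=h^P_*(Z)$.
\item Let $r:P\to Q$ be a surjection between subgroups of $G(L_n)$ and $G(L_{n'})$, such that $g$ is topologically unipotent if and only if $r(g)$ is. Then $r$ induces an isomorphism on tame homology.
\item Let $f:Z\to B$ be a map of $\Gamma$-CW complexes. Suppose that each open cell of $Z$ is the product of a cell of a fibre and an open cell of $B$, with $f$ the projection. If $h_*^{\Gamma_b}(f^{-1}(b))\to h_*^{\Gamma_b}(\mathrm{pt})$ is bijective for all $b\in B$, then so is $h^\Gamma_*(Z)\to h^\Gamma_*(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(1)} A universal complex for $\Gamma$ is universal for $P$. \textbf{(2)} A universal complex for $Q$ is universal for $P$, acting through $r$. \textbf{(3)} Filter $B$ by its skeleta and $Z$ by their preimages. By (1), an orbit of $i$-cells through $b$ contributes $h_{*-i}^{\Gamma_b}(f^{-1}(b))$ and $h_{*-i}^{\Gamma_b}(\mathrm{pt})$ to the respective $E^1$-terms.
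\end{proof}

Call $\Lambda$ \emph{admissible} if $\operatorname{char}k=p>0$ and $p\in\Lambda^\times$, or if $\operatorname{char}k=0$ and $\Lambda=\Z/m$.

\begin{lemma}\label{lem_zero}
Let $H\subseteq G_k$ be a closed subgroup and let $\Lambda$ be admissible. Then $H_*(H(k),\Lambda)\to H_*^\tame(H(k),\Lambda)$ is bijective.
\end{lemma}

\begin{proof}
It suffices to find a universal complex whose isotropy groups are $\Lambda$-acyclic. By Kolchin's theorem, a group of unipotent matrices is conjugate to a unitriangular one. In characteristic $p$ it therefore has a finite central series whose quotients are $\F_p$-vector spaces, and it is acyclic.

In characteristic $0$, form $\Xi$ using only the groups of $k$-points of closed unipotent subgroups of $H$. The resulting complex is still universal, as one sees by taking Zariski closures. Its isotropy groups are again of this form. They have central series whose quotients are $\Q$-vector spaces, so they are acyclic.
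\end{proof}

\section{The space of gradings}\label{sec_gradings}

Let $X_*$ be the cocharacter lattice, $\Phi$ the root system, $u_\alpha$ the root subgroups and $N$ the normalizer of $T$. Put $V:=X_*\otimes\R$. Every element of $W$ lifts to $N(\Z)$.

\subsection{A class of subgroups}
The induction will pass through disconnected groups. Let $\Psi\subseteq\Phi$ be a closed symmetric subsystem. Let $W_H\subseteq W$ be a subgroup which preserves $\Psi$ and contains its Weyl group $W(\Psi)$. Write $H^0\subseteq G$ for the split reductive subgroup scheme with maximal torus $T$ and roots $\Psi$, and $N_H\subseteq N$ for the preimage of $W_H$. We call $H:=N_H\cdot H^0$ a \emph{standard subgroup}. Its component group is the constant group $W_H/W(\Psi)$. Both $G$ and $N$ are standard.

For $x=(x_1,\ldots,x_n)\in V^n$ define
\[
\Psi_x:=\{\alpha\in\Psi\mid\alpha(x)\in\Z^n\},\qquad W_x:=\{w\in W_H\mid wx-x\in X_*^n\}.
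\]
These data define a standard subgroup $H_x\subseteq H$. It is the centralizer of the image of $x$ in $(V/X_*)^n$. For $x,y\in V^n$, let $H(x,y)$ be the union of the cosets $\nu H_x^0$, where $\nu\in N(\Z)$ lifts an element $w\in W_H$ with $wx-y\in X_*^n$. The $H(x,y)$ are the morphisms of a groupoid with object set $V^n$. We have $H(x,x)=H_x$, and the isomorphism classes are the orbits of $\widetilde{W}_H:=W_H\ltimes X_*^n$. For $x,y\in V^{n-1}$ and $z\in V$,
\begin{equation}\label{eq_iterate}
H((x,z),(y,z))=H_z(x,y).
\end{equation}

\subsection{Cells}
Choose a decomposition of $V$ into polytopes which is invariant under $W\ltimes X_*$ and refines the arrangement of hyperplanes $\alpha(x)\in\Z$, $\alpha\in\Phi$. Pass to its barycentric subdivision, and give $V^n$ the product cell structure. Then the stabilizer of a cell in $\widetilde{W}_H$ fixes it pointwise, and distinct faces of a cell lie in distinct orbits. The groups $H_x$ are constant on open cells, and they can only grow on passing to a face.

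Let $\cP$ be the finite poset of $\widetilde{W}_H$-orbits of cells. For $\sigma\in\cP$, let $\cG_\sigma$ be the groupoid whose objects are the cells in the orbit $\sigma$, with morphisms $H(x,y)$ between their barycentres. As a groupoid scheme over $\Z$ it is equivalent to the group $H_x$ for any one of these barycentres. We denote this group by $H_\sigma$.

For $\tau\leq\sigma$, send a cell to its unique face in the orbit $\tau$, and use the inclusion on morphisms. This gives a functor $\cG_\sigma\to\cG_\tau$, and these functors compose strictly. Define
\[
\fX_n(H):=\operatorname*{hocolim}_{\sigma\in\cP}B\cG_\sigma .
\]
Explicitly, $\fX_n(H)$ is the simplicial scheme whose $j$-simplices are the disjoint union, over all chains $\sigma_0\geq\cdots\geq\sigma_j$, of the $j$-simplices of the nerve of $\cG_{\sigma_0}$. We write $\fX_n(H)(k)$ for its simplicial set of $k$-points.

\subsection{Unrolling}
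For $x\in V^n$, let $t^x$ be the point of $T$ over the group ring $k[\R^n]\supseteq R_n$ which is given by $\chi(t^x)=\prod_it_i^{\chi(x_i)}$. For $\gamma\in H(x,y)(k)$ put
\begin{equation}\label{eq_iota}
\iota(\gamma):=t^{-y}\gamma t^x .
\end{equation}
This is compatible with composition. The group $H_x^0(k)$ is generated by $T(k)$ and root elements, and
\begin{equation}\label{eq_iota2}
t^{-y}\nu t^x=t^{wx-y}\nu,\qquad t^{-x}u_\alpha(a)t^x=u_\alpha(at^{-\alpha(x)})
\end{equation}
for $\nu\in N(k)$ lying over $w$. It follows that $\iota(\gamma)\in H(R_n)$. It also follows that $\iota(\gamma)$ stays constant when $x$ moves within the closure of its cell and $y$ moves along with it.

\begin{definition}
The \emph{space of gradings} is
\[
Y_n(H):=(H(L_n)\times V^n)/\!\sim\,,\qquad(g\,\iota(\gamma),x)\sim(g,y)\quad\text{for }\gamma\in H(x,y)(k).
\]
\end{definition}

This is an $H(L_n)$-CW complex. It has one orbit of cells for each $\sigma\in\cP$, with isotropy group $\iota(H_\sigma(k))$. Note that $Y_0(H)$ is a point.

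\begin{lemma}\label{lem_borel}
The Borel construction $Y_n(H)_{hH(L_n)}$ is equivalent to $\fX_n(H)(k)$. Its projection to $BH(L_n)$ factors through $BH(R_n)$.
\end{lemma}

\begin{proof}
Let $O_\sigma$ be the $H(L_n)$-set of cells of type $\sigma$. By barycentric subdivision, $Y_n(H)=\operatorname{hocolim}_\sigma O_\sigma$. Eq.~\ref{eq_iota} defines an equivalence from $\cG_\sigma(k)$ to the action groupoid of $O_\sigma$. These equivalences commute strictly with passage to faces, and on morphisms they take values in $H(R_n)$.
\end{proof}

\section{The building}\label{sec_building}

In this section $n\geq1$. We abbreviate $F:=L_{n-1}$, $t:=t_n$ and $L:=L_n=F((t))$, and write $v$ for the $t$-adic valuation. We shall use the notation of \S\ref{sec_gradings} also for one variable over the ground field $F$.

Let $H$ be standard and let $\cI$ be the extended Bruhat--Tits building of $H^0(L)$, with apartment $V$. The group $N_H(\Z)$ acts on it by transport of structure, so that $H(L)$ acts on $\cI$. We need the following facts, see \cite[\S3.2, \S7.4]{BT} and \cite[\S2]{Ti}. They are stated there for $H^0$. They extend to $H$ because $H(L)=H^0(L)N_H(\Z)$ and $N_H(\Z)$ preserves $V$.

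\begin{itemize}
\item[(B1)] $\cI=H(L)\cdot V$ is a complete CAT(0) space on which $H(L)$ acts by isometries. Every bounded subgroup has a fixed point.
\item[(B2)] For $\lambda\in X_*$ and $\nu\in N_H(F[[t]])$ over $w$, the element $t^\lambda\nu$ acts on $V$ by $x\mapsto wx-\lambda$. Two points of $V$ are $H(L)$-conjugate only if they are $N_H(L)$-conjugate.
\item[(B3)] The stabilizer $P_x$ of $x\in V$ is generated by its stabilizer in $N_H(L)$, together with the $u_\alpha(a)$ for which $\alpha\in\Psi$ and $v(a)+\alpha(x)\geq0$.
\end{itemize}

By (B3), $P_x$ is constant on the open cells of $V$. Hence the translates of these cells make $\cI$ an $H(L)$-CW complex. By eq.~\ref{eq_iota2}, for $\gamma\in H(x,y)(F)$ the element $t^{-y}\gamma t^x$ carries $x$ to $y$.

\begin{lemma}\label{lem_levi}
For $x\in V$, the embedding $H_x(F)\to P_x$, $\gamma\mapsto t^{-x}\gamma t^x$, has a retraction $r_x:P_x\to H_x(F)$. An element $g\in P_x$ is topologically unipotent over $L$ if and only if $r_x(g)$ is topologically unipotent over $F$.
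\end{lemma}

\begin{proof}
By (B2) and (B3), $P_x$ is generated by three kinds of elements: those of $t^{-x}H_x(F)t^x$, those of $T(1+tF[[t]])$, and the $u_\alpha(a)$ with $v(a)+\alpha(x)>0$. Consider the ring $\mathcal{O}':=\bigoplus_{0\leq c<1}t^cF[[t]]$, with its constant term homomorphism $\mathcal{O}'\to F$. For each generator $g$, the conjugate $t^xgt^{-x}$ lies in $G(\mathcal{O}')$. Its constant term is $\gamma$ if $g=t^{-x}\gamma t^x$, and it is $1$ for the other two kinds.

Thus $t^xP_xt^{-x}\subseteq G(\mathcal{O}')$, and we let $r_x(g)$ be the constant term of $t^xgt^{-x}$. Conjugation does not change characteristic polynomials. So the characteristic polynomial of $\rho(g)$ has coefficients in $F[[t]]$, and it reduces modulo $t$ to that of $\rho(r_x(g))$. The claim now follows from the definition of $\mathfrak{m}_n$.
\end{proof}

\begin{lemma}\label{lem_contract}
The map $h_*^{H(L)}(\cI)\to h_*^{H(L)}(\mathrm{pt})$ is bijective.
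\end{lemma}

\begin{proof}
Filter $(\cI\times E)/H(L)$ by the skeleta of $E$. We see that it suffices to prove that $\cI/U$ is acyclic for every topologically unipotent subgroup $U$. The cellular chain complex of $\cI/U$ is the filtered colimit of those for the finitely generated subgroups of $U$. So we may assume that $U$ is finitely generated.

Then $U$ is bounded, by the following well-known argument (cf.~\cite{Pa}). Over a finite extension of $L$, the representation $\rho|_U$ becomes block triangular with absolutely irreducible diagonal blocks. All eigenvalues are units, so each block has integral traces. By Burnside's theorem, the image of $U$ in each block contains a basis of the matrix algebra. This image has integral traces against that basis, so it is bounded and preserves a lattice. After rescaling these lattices by suitable powers of $t$, the off-diagonal blocks of the finitely many generators and of their inverses are integral too.

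By (B1), $U$ has a fixed point in $\cI$. Hence the fixed set of every subgroup of $U$ is a non-empty convex subcomplex, and is therefore contractible. By the equivariant Whitehead theorem, $\cI$ is $U$-equivariantly contractible. So $\cI/U$ is contractible.
\end{proof}

We can now prove the central result.

\begin{theorem}[Main Theorem]\label{thm_model}
Let $k$ be any field, let $n\geq0$ and let $H$ be a standard subgroup.
\begin{enumerate}
\item For any coefficients, $h_*^{H(L_n)}(Y_n(H))\to H_*^\tame(H(L_n),\Lambda)$ is bijective.
\item For admissible $\Lambda$, the composition
\[
H_*(\fX_n(H)(k),\Lambda)\overset{\iota}{\longrightarrow}H_*(H(R_n),\Lambda)\longrightarrow H_*(H(L_n),\Lambda)\longrightarrow H_*^\tame(H(L_n),\Lambda)
\]
is bijective. The same holds in cohomology.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{(1)} We use induction on $n$, for all standard subgroups at once. For $n=0$ there is nothing to prove. For $n\geq1$ define
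\[
f:Y_n(H)\longrightarrow\cI,\qquad[g,(x_1,\ldots,x_n)]\longmapsto g\cdot x_n .
\]
To see that $f$ is well defined, let $\gamma\in H(x,y)(k)$. Then $\iota(\gamma)=t^{-y_n}\gamma't^{x_n}$, where $\gamma'$ is obtained from $\gamma$ by unrolling only the first $n-1$ variables. By eq.~\ref{eq_iota2} we have $\gamma'\in H(x_n,y_n)(F)$, so $\iota(\gamma)$ carries $x_n$ to $y_n$. On each cell, $f$ is the projection to the last factor. Hence $f$ is a map of the kind considered in Lemma~\ref{lem_formal}(3).

Next, we determine the fibre over a point $z\in V$. Suppose that $g\cdot x_n=z$. By (B2), the points $x_n$ and $z$ are conjugate under $W_H\ltimes X_*$. After changing the representative we may thus assume that $x_n=z$, and then $g\in P_z$. Two such representatives are equivalent exactly if they are related by a morphism in some $H((x,z),(y,z))(k)$. By eq.~\ref{eq_iterate} this gives
\[
f^{-1}(z)=P_z\times_{H_z(F)}Y_{n-1}(H_z),
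\]
where $H_z(F)$ is embedded in $P_z$ as in Lemma~\ref{lem_levi}. This embedding preserves characteristic polynomials. We obtain
\[
h_*^{P_z}(f^{-1}(z))\ =\ h_*^{H_z(F)}(Y_{n-1}(H_z))\ \overset{\sim}{\longrightarrow}\ h_*^{H_z(F)}(\mathrm{pt})\ \overset{\sim}{\longrightarrow}\ h_*^{P_z}(\mathrm{pt}).
\]
The equality is Lemma~\ref{lem_formal}(1). The first arrow is bijective by the induction hypothesis for $H_z$. The second arrow is right inverse to the map induced by $r_z$, which is bijective by Lemma~\ref{lem_levi} and Lemma~\ref{lem_formal}(2).

Every point of $\cI$ is conjugate to a point of $V$. So Lemma~\ref{lem_formal}(3) shows that $h_*^{H(L)}(Y_n(H))\to h_*^{H(L)}(\cI)$ is bijective. Lemma~\ref{lem_contract} completes the induction.

\textbf{(2)} By Lemma~\ref{lem_borel}, the composition in question equals
\[
H_*(Y_n(H)_{hH(L_n)},\Lambda)\longrightarrow h_*^{H(L_n)}(Y_n(H))\longrightarrow H_*^\tame(H(L_n),\Lambda).
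\]
The second map is bijective by (1). The first can be checked on each orbit of cells. The isotropy groups are the $\iota(H_\sigma(k))$, and $\iota(\gamma)$ is topologically unipotent exactly if $\gamma$ is unipotent. So Lemma~\ref{lem_zero} applies. The composition is induced by a map of spaces, which therefore also induces an isomorphism on cohomology.
\end{proof}

\begin{remark}\label{rem_rigidity}
Suppose that the kernels of all the maps $r_z$ met in the induction are $\Lambda$-acyclic as discrete groups. This is a strong form of the rigidity conjecture. Then the proof of (1) applies verbatim with $E\Gamma$ in place of $E$, and ordinary and tame homology agree in all degrees. Nothing below depends on this.
\end{remark}

\section{Comparison with the compact group}\label{sec_compact}

Choose the compact form $G_c\subset G(\C)$ which is adapted to the Chevalley basis. It contains $N(\Z)$ and the torus $S:=V/X_*$. Let $\fX_n^c$ be the homotopy colimit obtained from $\fX_n(G)$ by using the compact spaces $G(x,y)(\C)\cap G_c$ as morphisms.

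\begin{lemma}\label{lem_compact}
There are equivalences $\fX_n(G)(\C)^{\mathrm{top}}\simeq\fX_n^c\simeq\Comm_n(G_c)_{hG_c}$.
\end{lemma}

\begin{proof}
The group $G_\sigma(\C)\cap G_c$ is maximal compact in $G_\sigma(\C)$. This gives the first equivalence.

For the second, form $Y^c:=(G_c\times V^n)/\!\sim$, where $(g\gamma,x)\sim(g,y)$ for $\gamma\in G(x,y)(\C)\cap G_c$. As in Lemma~\ref{lem_borel}, $Y^c_{hG_c}\simeq\fX_n^c$. Write $\bar{x}\in S^n$ for the image of $x$, and consider the map
\[
Y^c\longrightarrow\Comm_n(G_c),\qquad[g,x]\longmapsto g\bar{x}g^{-1}.
\]
It is surjective since maximal tori are conjugate. Suppose that $\gamma\bar{x}\gamma^{-1}=\bar{y}$. Then $S$ and $\gamma^{-1}S\gamma$ are maximal tori of the connected centralizer of $\bar{x}$, which has roots $\Phi_x$. They are conjugate in that group, whence $\gamma\in G(x,y)(\C)$. So the map is also injective. As $Y^c$ is compact, it is a homeomorphism.
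\end{proof}

Now let $k=\Fpb$. Let $\mathcal{W}$ be its ring of Witt vectors, and fix an embedding $\mathcal{W}\subset\C$. For a simplicial scheme $Z$, levelwise locally of finite type over $\Z$, there are natural ring homomorphisms
\begin{equation}\label{eq_zigzag}
H^*(Z(k))\leftarrow H^*_{\mathrm{et}}(Z_k)\leftarrow H^*_{\mathrm{et}}(Z_{\mathcal{W}})\rightarrow H^*_{\mathrm{et}}(Z_\C)\rightarrow H^*(Z(\C)^{\mathrm{top}}),
\end{equation}
with coefficients in $\Z/m$, $p\nmid m$. We use the following theorem: \textit{if $Z$ is the nerve $BH^0$ of a split connected reductive group over $\Z$, then all four maps are isomorphisms.} See \cite{FM} for the first map and \cite[Ch.~8]{Fr} for the other three.

\begin{proof}[Proof of Thm.~\ref{thm_main}]
Let $H$ be standard. Up to simplicial homotopy equivalence, $BH^0\to BH$ is a Galois covering with the finite group $H/H^0$. By the Hochschild--Serre spectral sequence, the maps in eq.~\ref{eq_zigzag} are isomorphisms for $BH$. Hence they are isomorphisms for each $B\cG_\sigma$. By the spectral sequence of a homotopy colimit over the finite poset $\cP$, they are isomorphisms for $Z=\fX_n(G)$. Together with Thm.~\ref{thm_model}(2) and Lemma~\ref{lem_compact}, this gives
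\[
H^*_\tame(G(L_n),\Z/m)\cong H^*(\fX_n(G)(k),\Z/m)\cong H^*_{G_c}(\Comm_n(G_c),\Z/m).
\]
The first of these isomorphisms factors through $H^*(G(R),\Z/m)$ for every ring $R$ between $R_n$ and $L_n$. This gives the retraction.
\end{proof}

\section{Application to Tate classes}\label{sec_tate}

Suppose for the moment that $k=\Fpb$. Then $H^*(k^\times,\F_\ell)=\F_\ell[y]$ with $y$ in degree $2$. A character $\chi\in X^*$ maps $T(R_n)$ to $R_n^\times=k^\times\times t_1^\Z\cdots t_n^\Z$. The exponents of the $t_i$ give classes $x_i(\chi)\in H^1(T(R_n),\F_\ell)$, and the coefficient gives a class $y(\chi)\in H^2(T(R_n),\F_\ell)$. Fix a representation of $G$; for $\GL_N$ take the standard one. For $I\subseteq\{1,\ldots,n\}$ and $a\geq0$ define
\begin{equation}\label{eq_tate}
\tau_{I,a}:=\sum_\chi\ y(\chi)^a\prod_{i\in I}x_i(\chi),
\end{equation}
where $\chi$ runs through the weights, counted with multiplicity. These classes are $W$-invariant. For $\ell\nmid p\cdot|W|$, Thm.~\ref{thm_ring}(2) extends them uniquely to tame classes on $G(L_n)$. We call these the \emph{Tate classes}.

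To explain the name, take $a=1$ and $I=\{1,\ldots,n\}$. Then $\tau_{I,1}$ is a Bockstein of the $k^\times$-valued $(n+1)$-cocycle which, for each weight, pairs the coefficient of one argument with the exponents of the $n$ others. On a Cartan subalgebra and for the adjoint representation, the formula of \cite[Thm.~3]{Br} reads, up to sign,
\[
\phi(Y_0t^{c_0}\wedge\cdots\wedge Y_nt^{c_n})=\sum_\chi\chi(Y_0)\cdots\chi(Y_n)\cdot\det(c_1,\ldots,c_n)
\]
when $c_0+\cdots+c_n=0$. This is the additive version of the same expression.

\begin{proof}[Proof of Thm.~\ref{thm_ring}]
\textbf{(1)} The groups $G_\sigma(k)$ are locally finite, hence rationally acyclic. So $\fX_n(G)(k)$ has the rational cohomology of $|\cP|=S^n/W$. Now apply Thm.~\ref{thm_model}(2).

\textbf{(2)} We compare $G$ with the standard subgroup $N$, which has the same poset $\cP$. By eq.~\ref{eq_iota2}, the map $\iota$ identifies the groupoid attached to $N$ with the action groupoid of $N(R_n)$ on $V^n$. Since $V^n$ is contractible, $\fX_n(N)(k)\simeq BN(R_n)$. As $\ell\nmid|W|$, the cohomology of this space is $H^*(T(R_n),\F_\ell)^W$. By Thm.~\ref{thm_model}(2), it remains to show that each inclusion $N_\sigma(k)\subseteq G_\sigma(k)$ induces an isomorphism on $\F_\ell$-homology.

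This is trivial if $\Phi$ is empty, so assume that it is not. Then $\ell$ is odd. By passing to a colimit we may assume that $k=\F_q$ with $q\equiv1\bmod\ell$. The Bruhat decomposition gives
\[
[G_\sigma(k):T(k)]\equiv|W_\sigma|\not\equiv0\pmod\ell .
\]
So the $\ell$-part $A$ of $T(k)$ is an abelian Sylow subgroup of both $G_\sigma(k)$ and $N_\sigma(k)$. Because $\langle\alpha,\alpha^\vee\rangle=2$, no root is divisible by $\ell$ in $X^*$, and hence no root is trivial on $A$. The connected centralizer of $A$ is therefore $T$, and the normalizer of $A$ in $G_\sigma(k)$ is $N_\sigma(k)$. By Swan's theorem \cite{Sw}, the mod $\ell$ cohomology of a finite group with an abelian Sylow subgroup $A$ restricts isomorphically to that of the normalizer of $A$. This proves the claim.

The explicit form for $k=\Fpb$ follows from the K\"unneth formula for $T(R_n)=T(k)\times X_*^n$.

\textbf{(3)} By (2), the ring is $(B^{\otimes N})^{\mathfrak{S}_N}$, where $B:=\bigwedge^*(x_1,\ldots,x_n)\otimes\F_\ell[y]$. For $b\in B$, write $b^{(j)}$ for $b$ placed in the $j$-th factor. The Tate classes span the space of power sums $p(b):=\sum_jb^{(j)}$.

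Since $N!$ is invertible, the invariants are spanned by the sums $\sum b_1^{(j_1)}\cdots b_s^{(j_s)}$, taken over pairwise distinct $j_1,\ldots,j_s$. Such a sum differs from $p(b_1)\cdots p(b_s)$ by sums of the same shape with fewer factors. The claim follows by induction on $s$.
\end{proof}

\section{Application to ordinary homology and to commuting tuples}\label{sec_ordinary}

In this section $k=\Fpb$, and $\ell\neq p$ is a prime. Put $X(G):=\Comm_n(G_c)_{hG_c}$. This space has finitely generated homology in each degree, and it does not depend on $p$. By Thms.~\ref{thm_main} and~\ref{thm_model}, the map
\begin{equation}\label{eq_surj}
H_j(G(L_n),\F_\ell)\longrightarrow H_j^\tame(G(L_n),\F_\ell)\cong H_j(X(G),\F_\ell)
\end{equation}
is surjective.

\begin{proof}[Proof of Thm.~\ref{thm_ordinary}(1)]
Let $d_j<\infty$ be the dimension of the $j$-th mod $\ell$ homology group of $\Omega_0^\infty(ku\wedge(S^1)^n_+)$. We use three known facts.
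\begin{itemize}
\item After $\ell$-completion, $K(L_n)\simeq ku\wedge(S^1)^n_+$. This follows from $K(k)^\wedge_\ell\simeq ku^\wedge_\ell$, the localization sequence and rigidity in $K$-theory \cite{Su2}.
\item For an infinite field $F$, the map $H_j(\GL_N(F))\to H_j(\GL_{N+1}(F))$ is bijective for $j\leq N$ \cite{Su1}.
\item The group completion of $\coprod_NX(\GL_N)$ is $\Omega^\infty(ku\wedge(S^1)^n_+)$, see \cite{La}, \cite{Ra}.
\end{itemize}
By the first two facts, $H_j(\GL_N(L_n),\F_\ell)$ has dimension $d_j$ for $N\geq j$. By the third, $\operatorname{colim}_NH_j(X(\GL_N),\F_\ell)$ has dimension $d_j$. So $H_j(X(\GL_N),\F_\ell)$ has dimension at least $d_j$ for large $N$, and the surjection in eq.~\ref{eq_surj} is bijective for large $N$.

The map from ordinary to tame homology commutes with stabilization. By the second fact it is therefore injective for all $N\geq j$. Dualizing gives the claim.
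\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm_ordinary}(2) and of Thm.~\ref{thm_pi2}]
By the theorems of Steinberg and Matsumoto \cite{Ma}, the group $G(L_n)$ is perfect and $H_2(G(L_n),\Z)=K_2(L_n)$. The group $L_n^\times/\ell$ is generated by $t_1,\ldots,t_n$. Moreover $\{t_i,t_i\}=\{t_i,-1\}$, and $-1$ is an $\ell$-th power. So $K_2(L_n)/\ell$ is spanned by the symbols $\{t_i,t_j\}$ with $i<j$. By eq.~\ref{eq_surj},
\begin{equation}\label{eq_bound}
H_1(X(G),\F_\ell)=0,\qquad\dim H_2(X(G),\F_\ell)\leq\dim H_2(G(L_n),\F_\ell)\leq\binom{n}{2}.
\end{equation}
The resulting statements about $X(G)$ hold for every prime $\ell$, since we are free to choose $p\neq\ell$.

For $\ell\nmid|W|$, the representation $X^*\otimes\F_\ell$ of $W$ is absolutely irreducible and non-trivial. Up to a scalar it has a single invariant bilinear form $g$, which is symmetric and non-degenerate. So Thms.~\ref{thm_main} and~\ref{thm_ring}(2) give
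\[
H^2(X(G),\F_\ell)\cong\operatorname{Sym}^2(X^*\otimes\F_\ell)^W\otimes{\textstyle\bigwedge^2}\F_\ell^n,
\]
which has dimension $\binom{n}{2}$. Taking $\ell$ large, we see that $H_2(X(G),\Z)$ has rank $\binom{n}{2}$. Hence both inequalities in eq.~\ref{eq_bound} are equalities for all $\ell$. This proves Thm.~\ref{thm_ordinary}(2), and it shows that $H_2(X(G),\Z)\cong\Z^{\binom{n}{2}}$.

The space $\Comm_n(G_c)$ is simply connected by \cite{GPS}, and $BG_c$ is $3$-connected. Therefore $X(G)$ is simply connected, and
\[
\pi_2(\Comm_n(G_c))=\pi_2(X(G))=H_2(X(G),\Z).
\]
This is Thm.~\ref{thm_pi2}.

Finally, let $n=2$ and $\ell\nmid|W|$. By what we have just shown, $H^2(G(L_2),\F_\ell)$ is spanned by a tame class $\omega$. In a basis $\chi_1,\ldots,\chi_r$ of $X^*$, its restriction to $T(R_2)$ is $\sum_{a,b}g_{ab}\,x_1(\chi_a)x_2(\chi_b)$. This element lies in an exterior algebra on $2r$ generators. Its $(r+1)$-st power vanishes, and its $r$-th power is $\pm r!\det(g)$ times the top class. The latter is non-zero because $r!$ divides $|W|$. By Thm.~\ref{thm_ring}(2), we get $\omega^{r+1}=0\neq\omega^r$ in tame cohomology. By Thm.~\ref{thm_main}, tame cohomology embeds as a subring in the ordinary cohomology of $G(L_2)$.
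\end{proof}

\end{document}
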